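\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Optimal Fano and Dicke minibands in single photon transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limits of single photon reflection by a one dimensional array of atoms
are determined in the wide-band regime. Let $\Gamma$ be the sum of the
radiative half-widths of the atomic levels. For any level energies,
couplings and positions, a lossless array reflects with probability at
least $\rho^{2}$ over a total bandwidth no larger than
$\pi\Gamma/\mathrm{artanh}\,\rho$. If absorption is allowed, the limit
becomes $2\pi\Gamma/\ln[1/(1-\rho)]$. A third inequality gives the
narrowest Dicke transparency miniband compatible with a given group delay.
All three constants are the best possible. They are approached by graded
arrays of $V$-type atoms, whose reflection and transmission are obtained in
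closed form.
\end{abstract}

\maketitle

\section{Introduction}

Atoms coupled to a one dimensional waveguide can route and filter single
photons \cite{shen,zhou,review}. One atom is a perfect mirror only at its
resonance, where Fano interference cancels the transmission, and much work
has gone into widening this response with arrays. Chang {\em et al.}
\cite{chang} showed that identical two-level atoms in a chain of cavities
open a forbidden miniband. Ahumada {\em et al.} \cite{ahumada} solved the
chain of $N$ identical $V$-type atoms with splitting $2\Delta\omega$ and
half-width $\gamma$ per transition. They found an allowed miniband inside
the gap, analogous to the Dicke effect \cite{dicke}, on the scale
$\delta=\Delta\omega^{2}/2\gamma$. The widths of these minibands saturate
as $N$ grows. More recently, Wang {\em et al.} \cite{wang} found numerically
that the gap keeps widening with $N$ if the spacing approaches the Bragg
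condition or if the atomic frequencies are graded. Lee {\em et al.}
\cite{lee} widened it by redistributing the couplings while keeping their
sum fixed. These works study particular families of arrays and leave open
how far any array can go.

General restrictions on passive systems usually come from logarithmic sum
rules of the Bode--Fano type \cite{fano,miller}, which Churilov
\cite{churilov} has recently applied to multiresonator memories. Such a rule
also limits an atomic mirror, but we shall see that the limit it gives
cannot be reached.

Here we find the limits that can be reached. We bound the total width of the
forbidden minibands of an arbitrary array, without loss
[Eq.~(\ref{main1})] and with loss [Eq.~(\ref{main2})], and we bound the
narrowing of the Dicke miniband [Eq.~(\ref{main3})]. We solve the linearly
graded array in closed form [Eqs.~(\ref{RT})] and use it to prove that the
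three bounds are sharp. For twenty atoms and $99\%$ reflection, the optimal
lossless bandwidth is fixed to within $0.5\%$. It is four times the value
quoted in Ref.~\cite{lee} for the same total coupling. Our use of a
superharmonic function to measure a level set follows the weak-type
inequalities of harmonic analysis \cite{davis,osekowski}. The functions
needed for the scattering problem are constructed below.

\section{Model}

We take the cavity chain of Ref.~\cite{ahumada} and let the atoms differ
from one another. With $\hbar=1$,
\begin{align}
\mathcal{H}={}&\sum_{j}\big[\omega\,\hat c_{j}^{\dag}\hat c_{j}
-v(\hat c_{j}^{\dag}\hat c_{j+1}+\mathrm{H.c.})\big]\nonumber\\
&+\sum_{j=1}^{N}\sum_{\mu}(\omega_{0}+\varepsilon_{j\mu}-i\eta_{j\mu})
|\mu_{j}\rangle\langle\mu_{j}|\nonumber\\
&+\sum_{j=1}^{N}\sum_{\mu}g_{j\mu}
\big(\hat c_{j}|\mu_{j}\rangle\langle 0_{j}|+\mathrm{H.c.}\big).
\end{align}
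Here $v>0$, and atom $j$ has a ground state $|0_j\rangle$ and finitely many
excited states $|\mu_{j}\rangle$. The rates $\eta_{j\mu}\geq0$ describe
loss out of the chain. A $V$-type atom has $\mu=\pm$, and an empty cavity
has $g_{j\mu}=0$.

Consider a stationary one-photon state with energy $E=\omega-2v\cos k$,
$0<k<\pi$, and detuning $x=E-\omega_{0}$. After the atomic amplitudes are
eliminated, the cavity amplitudes obey
\begin{gather}
u_{j+1}+u_{j-1}-2u_{j}\cos k=2f_{j}u_{j}\sin k,\label{diff}\\
f_{j}=\sum_{\mu}\frac{\gamma_{j\mu}}{x-\varepsilon_{j\mu}+i\eta_{j\mu}},
\qquad \gamma_{j\mu}=\frac{g_{j\mu}^{2}}{2v\sin k}.
\end{gather}
We work in the wide-band (Markov) limit, in which $k$ and the half-widths
$\gamma_{j\mu}$ do not depend on $x$. This is the regime of the line shapes
in Ref.~\cite{ahumada}, where $k=\pi/2$, and of the model of
Ref.~\cite{lee}. The total coupling of the array is
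\begin{equation}
\Gamma=\sum_{j,\mu}\gamma_{j\mu}.
\end{equation}

On either side of a cavity we write $u_{l}=A_{+}e^{ikl}+A_{-}e^{-ikl}$. By
Eq.~(\ref{diff}), crossing cavity $j$ from left to right multiplies
$(A_{+},A_{-})^{T}$ by
\begin{equation}
M_{j}=I-if_{j}(\sigma+X_{j}),\quad
X_{j}=\begin{pmatrix}0&e^{-2ikj}\\-e^{2ikj}&0\end{pmatrix},
\label{Mj}
\end{equation}
where $\sigma=\mathrm{diag}(1,-1)$ and $\det M_{j}=1$. In terms of
$M=M_{N}\cdots M_{1}$, the scattering matrix is
\begin{equation}
S=\begin{pmatrix}t&r'\\ r&t\end{pmatrix}
=\frac{1}{M_{22}}\begin{pmatrix}1&M_{12}\\-M_{21}&1\end{pmatrix}.
\label{S}
\end{equation}
For a photon arriving from the left, $R=|r|^{2}$ and $T=|t|^{2}$.

Let us continue $x$ to a complex variable $z$. The matrix $M_{j}$ changes
the flux $|A_{+}|^{2}-|A_{-}|^{2}$ by $2|u_{j}|^{2}\,\mathrm{Im}f_{j}$, and
$\mathrm{Im}f_{j}\leq0$ when $\mathrm{Im}\,z\geq0$. This fact and the
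expansion of $M$ in powers of $1/z$ give three properties:
\begin{itemize}
\item[(i)] $S(z)$ is rational, and $\|S(z)\|\leq1$ for $\mathrm{Im}\,z\geq0$.
\item[(ii)] As $z\to\infty$, $t=1-i\Gamma/z+O(z^{-2})$ and $r,r'=O(z^{-1})$.
\item[(iii)] Without loss, $S(x)$ is unitary for real $x$.
\end{itemize}
Our bounds use only these properties. They therefore also cover atoms at
arbitrary points of a continuous waveguide, for which $kj$ in
Eq.~(\ref{Mj}) is replaced by arbitrary real phases.

To solve graded arrays we first need the transfer matrix of a weak, slowly
varying segment $p\leq j\leq p'$. Suppose that
$\sum|\mathrm{Im}f_{j}|\leq K$ and that
\begin{equation}
\mathcal{E}=\max|f_{j}|+\sum|f_{j+1}-f_{j}|+\sum|f_{j}|^{2}
\end{equation}
is small, where we set $f_{p'+1}=f_{p'}$. We use a standard change of basis
for difference systems \cite{benzaid}. Let $Y_{j}$ be $X_{j}$ with its upper
and lower entries divided by $e^{-2ik}-1$ and $e^{2ik}-1$, respectively, so
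that $Y_{j+1}-Y_{j}=X_{j}$. With $G_{j}=I-if_{j}Y_{j}$,
\begin{multline}
G_{j+1}^{-1}M_{j}G_{j}=e^{-i\sigma f_{j}}\\
+O\big(|f_{j+1}-f_{j}|+|f_{j}|^{2}+|f_{j+1}|^{2}\big).
\end{multline}
The errors sum to $O(\mathcal{E})$, the norms of the diagonal factors have
product at most $e^{K}$, and $G_{p}$ and $G_{p'+1}$ are $I+O(\mathcal{E})$.
Hence
\begin{equation}
M_{p'}\cdots M_{p}=\exp\Big(-i\sigma\sum f_{j}\Big)+O(\mathcal{E}),
\label{slow}
\end{equation}
with a constant that depends only on $k$ and $K$.

Consider now an infinite ladder of levels $\varepsilon_{j}=jd$, one per
cavity, with common half-width $\gamma=\beta d$ and loss $\eta=hd$. Then
$f_{j}=\beta/(s-j)$ with $s=x/d+ih$. For arbitrary complex $s$ define
\begin{equation}
P_{n}(s)=n^{-i\beta\sigma}M_{n}\cdots M_{-n}\,n^{i\beta\sigma}.
\end{equation}
Let $s$ lie in a compact set and let $n'>n$. The segments $n<j\leq n'$ and
$-n'\leq j<-n$ have $\mathcal{E}=O(1/n)$ and
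$\sum f_{j}=\mp\beta\ln(n'/n)+O(1/n)$, respectively. Equation~(\ref{slow})
gives $P_{n'}=[I+O(1/n)]P_{n}[I+O(1/n)]$. The entire functions
$\sin(\pi s)P_{n}(s)$ are thus locally bounded and converge locally
uniformly, with error $O(1/n)$, to an entire function $\sin(\pi s)P(s)$.

Two properties determine the elements of $P$ that we need. First, shifting
the index $j$ by one shows that
\begin{equation}
P(s+1)=e^{-ik\sigma}P(s)e^{ik\sigma}.
\end{equation}
Second, for $|\mathrm{Re}\,s|\leq1/2$ and large $|\mathrm{Im}\,s|$,
Eq.~(\ref{slow}) applies to the whole ladder, with $K=\beta(\pi+1)$ and
$\mathcal{E}=O(1/|\mathrm{Im}\,s|)$. Since
$\sum f_{j}\to\pi\beta\cot\pi s$ as $n\to\infty$, we get
$P\to e^{\mp\pi\beta\sigma}$ as $\mathrm{Im}\,s\to\pm\infty$.

The element $P_{22}$ is therefore periodic, has at most simple poles at the
integers, and tends to $e^{\pm\pi\beta}$. By Liouville's theorem it equals
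$\cosh\pi\beta+i\sinh\pi\beta\cot\pi s$. The function
$P_{21}(s)\,e^{-i(2k-\pi)s}\sin\pi s$ is entire and has period one. It is
$O(e^{2k\,\mathrm{Im}\,s})$ in the upper half-plane and
$O(e^{2(\pi-k)|\mathrm{Im}\,s|})$ in the lower one. Both rates are below
$2\pi$, so its Fourier series reduces to a constant $C$. For real $s$, flux
conservation gives $|P_{22}|^{2}-|P_{21}|^{2}=1$, which fixes
$|C|=\sinh\pi\beta$. Thus
\begin{equation}
P_{22}=\frac{\sin\pi(s+i\beta)}{\sin\pi s},\qquad
P_{21}=\frac{C\,e^{i(2k-\pi)s}}{\sin\pi s}.
\end{equation}
Writing $s=\xi+ih$ and using Eq.~(\ref{S}), we arrive at
\begin{subequations}
\label{RT}
\begin{align}
R&=\frac{e^{2(\pi-2k)h}\sinh^{2}\pi\beta}
{\sin^{2}\pi\xi+\sinh^{2}\pi(\beta+h)},\\
T&=\frac{\sin^{2}\pi\xi+\sinh^{2}\pi h}
{\sin^{2}\pi\xi+\sinh^{2}\pi(\beta+h)}.
\end{align}
\end{subequations}

These expressions also describe finite arrays of $V$-type atoms. Choose
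$0<a<b$ and put $d=(b-a)/N$. Give every transition the half-width $\beta d$
and the loss $hd$, and take
\begin{equation}
\varepsilon_{j+}=a+(j-\tfrac12)d,\quad
\varepsilon_{j-}=
\begin{cases}\varepsilon_{j+}-a-b&\text{(A)},\\
-\varepsilon_{j+}&\text{(B)}.\end{cases}
\label{design}
\end{equation}
In array A the atoms have a common splitting and a graded center. In array
B, for which we take $h=0$, they have a common center and a graded
splitting. In both, the levels fill the two bands $a<|x|<b$. We let
$N\to\infty$ with $a,b,k,\beta,h$ fixed. After rescaling energies, this is
the same as adding atoms with fixed $\gamma$, $\eta$ and $d$.

Take any $x$ at distance at least $\sqrt{N}\,d$ from the four band edges. If
$x$ is outside the bands, the whole array has $\mathcal{E}$ and
$\sum|\mathrm{Im}f_{j}|$ of order $N^{-1/2}$, and Eq.~(\ref{slow}) applies.
If $x$ is in the upper band, count $j$ from the atom with the nearest level.
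This only conjugates $M$ by a diagonal unitary matrix. We then have
$f_{j}=\beta/(s-j)+\tilde f_{j}$ with $|\mathrm{Re}\,s|\leq1/2$. The lower
levels contribute $\tilde f_{j}=O(N^{-1})$, and both
$\tilde f_{j+1}-\tilde f_{j}$ and $\mathrm{Im}\tilde f_{j}$ are $O(N^{-2})$.

Put $n=\lfloor\sqrt{N}/2\rfloor$. By Eq.~(\ref{slow}), each outer segment
$j>n$ and $j<-n$ is a diagonal unitary matrix up to $O(1/n)$. In the central
segment, $\tilde f_{j}$ changes each of the $2n+1$ factors by $O(1/N)$.
Products of consecutive ladder matrices that omit $j=0$ are uniformly
bounded, by Eq.~(\ref{slow}) for large $|j|$ and because only a fixed number
of bounded factors remain. The matrix $\sin(\pi s)M_{0}$ is bounded too.
Dropping $\tilde f_{j}$ therefore changes $\sin(\pi s)$ times the central
product by $O(n/N)$. Altogether,
\begin{equation}
\sin(\pi s)M=U\sin(\pi s)P(s)\,U'+O(N^{-1/2}),
\end{equation}
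with $U$ and $U'$ diagonal and unitary. We may divide by the $22$ element,
since $|\sin\pi(s+i\beta)|\geq\sinh\pi\beta$. The lower band of array A is
treated identically. For the lower band of array B we reverse the order of
the atoms, which does not change $R$ in the absence of loss.

{\em Hence, uniformly for $x$ at least $\sqrt{N}\,d$ from the band edges,
Eqs.~(\ref{RT}) hold in both bands up to $O(N^{-1/2})$, with $\xi d$ the
detuning from the nearest level. Outside the bands, and in particular in the
allowed miniband $|x|<a$, we have $R=O(N^{-1})$ and $T=1-O(N^{-1/2})$.}

\section{Results}

Fix a threshold $0<\rho<1$ and put $\alpha=\mathrm{artanh}\,\rho$. We denote
by $W$ the total length of the set of detunings where $R\geq\rho^{2}$. This
set need not be connected.

As a reference, take the identical lossless atoms of Ref.~\cite{ahumada} at
$k=\pi/2$, for which $f_{j}=f=2\gamma x/(x^{2}-\Delta\omega^{2})$. When
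$|f|<1$ we have $R/T=f^{2}\sin^{2}N\theta/\sin^{2}\theta$ with
$\cos\theta=f$, so that $R\leq f^{2}$. Reflection above the threshold thus
requires $|f|\geq\rho$. For every $N$ this gives $W\leq4\gamma/\rho$. It also
keeps the reflecting region at a distance of about $\rho\delta$ or more from
$x=0$ when $\Delta\omega\ll\gamma$.

The bounds for general arrays come from the following observation. Let
$\Phi(z)$ be continuous for $\mathrm{Im}\,z\geq0$, with $0\leq\Phi\leq c$.
Suppose that it is harmonic wherever $\mathrm{Im}\,z>0$ and $\Phi<c$, and
that $y\Phi(iy)\to2\Gamma$ as $y\to\infty$. At points where $\Phi=c$, it is
at least its mean over small circles. So $\Phi$ is bounded and superharmonic,
and it dominates the Poisson integral of its boundary values:
\begin{equation}
y\Phi(iy)\geq\frac{c}{\pi}\int_{\Phi(x)=c}\frac{y^{2}\,dx}{x^{2}+y^{2}}.
\end{equation}
If $\Phi(x)=c$ whenever $R\geq\rho^{2}$, the limit $y\to\infty$ yields
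\begin{equation}
W\leq2\pi\Gamma/c.
\label{poisson}
\end{equation}
The simplest choice, $\Phi=\min(c,-2\ln|t|)$ with $c=-\ln(1-\rho^{2})$,
reproduces the estimate of Bode--Fano type,
\begin{equation}
W\leq\frac{2\pi\Gamma}{\ln[1/(1-\rho^{2})]}.
\label{bode}
\end{equation}
A larger $c$ is possible if the whole matrix $S$ is used.

We begin with lossless arrays. Put $q=e^{-2\alpha}=(1-\rho)/(1+\rho)$, and
let $\Lambda(z)$ be the largest modulus of an eigenvalue of
$S(z)\,\mathrm{diag}(1,q)$. The eigenvalues solve
\begin{equation}
\lambda^{2}-(1+q)\,t\,\lambda+q\det S=0.
\label{eig}
\end{equation}
We take $c=2\alpha$ and $\Phi=\min(c,-2\ln\Lambda)$. This function is
continuous, and it is nonnegative by (i). Where $\Phi<c$ we have
$\Lambda^{2}>q\geq q|\det S|$, so the two eigenvalues differ in modulus. The
larger one is then locally analytic and nonzero, and $\Phi$ is harmonic. By
(ii) this eigenvalue is $1-i\Gamma/z+O(z^{-2})$ at infinity, so
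$y\Phi(iy)\to2\Gamma$.

On the real axis, unitarity lets us write $t=|t|e^{i\phi}$ and
$\det S=e^{2i\phi}$. With $\lambda=e^{i\phi}\nu$, Eq.~(\ref{eig}) becomes
$\nu^{2}-(1+q)|t|\nu+q=0$. Both roots have modulus $\sqrt{q}$ when
$T\leq4q/(1+q)^{2}=1-\rho^{2}$. Thus $\Phi=c$ whenever $R\geq\rho^{2}$, and
Eq.~(\ref{poisson}) shows that {\em every lossless array satisfies}
\begin{equation}
W\leq\frac{\pi\Gamma}{\mathrm{artanh}\,\rho}.
\label{main1}
\end{equation}

{\em The constant cannot be improved.} For $h=0$, Eqs.~(\ref{RT}) give
$R\geq\tanh^{2}\pi\beta$ for all $\xi$ and all $0<k<\pi$. Take any
$\beta>\alpha/\pi$. For large $N$ the arrays (\ref{design}) then have
$W\geq2(b-a)(1-2N^{-1/2})$, while $\Gamma=2\beta(b-a)$. The ratio $W/\Gamma$
therefore comes arbitrarily close to $\pi/\alpha$.

The optimal step is $d=\pi\gamma/\alpha$, and it gives
$W\simeq2\pi N\gamma/\alpha$, compared with at most $4\gamma/\rho$ for
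identical atoms. Equally coupled atoms in adjacent cavities are enough: for
large $N$, no choice of couplings or positions does better. The half-width
$a$ of the allowed miniband can be chosen freely, and the Fabry--Perot ripple
inside it disappears as $N$ grows.

The limit is also nearly reached with few atoms if their couplings and
positions are adjustable. For this we use the classical inverse Chebyshev
filter \cite{rhodes}. Let $C_{L}$ be the Chebyshev polynomial of degree $L$.
Let $Q$ be the polynomial with the same leading coefficient, with zeros in
the lower half-plane, and with $|Q|^{2}=C_{L}^{2}+\sinh^{2}\alpha$ on the
real axis. In suitable energy units, set
\begin{equation}
t=C_{L}/Q,\qquad r=r'=-i\sinh\alpha/Q.
\end{equation}
This $S$ is unitary on the real axis and, by the maximum principle,
contractive above it. Its transfer matrix has $L$ simple real poles with
residues of rank one.

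We now invoke Potapov's factorization theorem \cite{potapov}. Suppose that a
rational $2\times2$ matrix $M(z)$ equals $I$ at infinity, has only real
poles, and obeys $M^{\dag}\sigma M\leq\sigma$ for $\mathrm{Im}\,z>0$, with
equality on the real axis. Then it is a product of factors (\ref{Mj}) with
$f_{j}=\gamma_{j}/(z-\varepsilon_{j})$, $\gamma_{j}>0$, and real phases in
place of $kj$. The number of factors is its McMillan degree, here $L$. The
filter is therefore an array of $L$ two-level atoms. In the cavity chain, the
phases can be approximated arbitrarily well by leaving cavities empty,
provided that $k/\pi$ is irrational.

For this array $R\geq\rho^{2}$ precisely on $[-1,1]$, so $W=2$. The zeros of
$Q$ have imaginary parts $-\sinh(\alpha/L)\sin[(2m-1)\pi/2L]$,
$m=1,\dots,L$. By (ii) their sum is $-\Gamma$, and so
$\Gamma=\sinh(\alpha/L)/\sin(\pi/2L)$. Over all lossless arrays with $L$
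excited levels we conclude that
\begin{equation}
\frac{2\sin(\pi/2L)}{\sinh(\alpha/L)}\leq\sup\frac{W}{\Gamma}
\leq\frac{\pi}{\alpha}.
\label{finite}
\end{equation}
The two sides differ by $O(L^{-2})$. For $\rho^{2}=0.99$ and $L=20$ they are
$1.045$ and $1.050$. At this threshold, the $20$-atom coupling profile of
Ref.~\cite{lee} has a window of $2.62\gamma_{0}$ with $\Gamma=10\gamma_{0}$,
a ratio of $0.26$. The near-Bragg $50$-atom array of Ref.~\cite{wang} has a
window of $8.34\Gamma_{0}$ with $\Gamma=25\Gamma_{0}$, a ratio of $0.33$.
(Their $\gamma_{0}$ and $\Gamma_{0}$ are full widths.) The frequency step
$0.4\Gamma_{0}$ used in Ref.~\cite{wang} corresponds to a ratio of $0.8$ for
long arrays. The optimal step is $0.525\Gamma_{0}$.

Let us now allow arbitrary losses, so that only (i) and (ii) are available.
Define
\begin{equation}
D=t^{2}+\kappa\,rr',\qquad \kappa=(1-\rho)/\rho.
\end{equation}
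Put $p=|r|$ and $w=(1-p^{2})r'+t^{2}r^{*}$. Direct expansion gives the two
identities
\begin{align}
(1-p^{2})\det(I-S^{\dag}S)&=(1-p^{2}-|t|^{2})^{2}-|w|^{2},\\
(1-p^{2})D&=t^{2}(1-p^{2}/\rho)+\kappa\,rw.
\end{align}
Suppose that $p\leq\rho$. Since $\|S\|\leq1$, the first identity implies
$|w|\leq1-p^{2}-|t|^{2}$. Also $\kappa p\leq1-\rho\leq1-p^{2}/\rho$. The
second identity then gives
\begin{equation}
|D|\leq1-|r|^{2}/\rho\qquad\text{for }|r|\leq\rho.
\label{Dbound}
\end{equation}

Take $c=-\ln(1-\rho)$. Set $\Phi=\min(c,-\ln|D|)$ where $|r|<\rho$, and
$\Phi=c$ elsewhere. By Eq.~(\ref{Dbound}), $\Phi$ is nonnegative, and it is
continuous because $|D|\leq1-\rho$ where $|r|=\rho$. It is harmonic where
$\Phi<c$. Finally, $D=1-2i\Gamma/z+O(z^{-2})$ gives $y\Phi(iy)\to2\Gamma$.
By Eq.~(\ref{poisson}), {\em every array, with or without loss, satisfies}
\begin{equation}
W\leq\frac{2\pi\Gamma}{\ln[1/(1-\rho)]}.
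\label{main2}
\end{equation}
For small $\rho$ this becomes $\rho W\leq2\pi\Gamma$, the counterpart of
Os\c{e}kowski's sharp weak-type inequality for the Riesz projection
\cite{osekowski}.

{\em This constant is also the best possible.} According to
Eqs.~(\ref{RT}), the smallest reflection amplitude of the ladder is
\begin{equation}
\min_{\xi}|r|=e^{-2kh}\,\frac{1-e^{-2\pi\beta}}{1+e^{-2\pi(\beta+h)}}.
\label{floor}
\end{equation}
Given $\beta>c/2\pi$, we can make this larger than $\rho$ by choosing first
$h$ large and then $k$ small. Array A with large $N$ then has
$W/\Gamma\geq\beta^{-1}(1-2N^{-1/2})$, which comes arbitrarily close to
$2\pi/c$. The limiting amplitude $1-e^{-2\pi\beta}$ is the one familiar from
Budden's problem of a wave meeting a resonance in a graded plasma
\cite{budden}.

It follows that suitably lossy atoms can make a broader mirror than any
lossless array with the same $\Gamma$. The loss smooths the oscillations of
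$R$ between neighboring levels. Near the Bragg condition this raises the
minima of $R$, while little light is absorbed on the way to the resonant
atoms. Table~\ref{tab} compares the limits.

\begin{table}
\caption{Values of $W/\Gamma$ at three thresholds. The first row,
$2/\sinh\alpha$, applies to one atom or to a uniform Bragg array.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\rho^{2}$ & $0.5$ & $0.9$ & $0.99$\\ \hline
Single Lorentzian & 2.00 & 0.67 & 0.20\\
Lossless optimum, Eq.~(\ref{main1}) & 3.56 & 1.73 & 1.05\\
Optimum with loss, Eq.~(\ref{main2}) & 5.12 & 2.12 & 1.19\\
Sum-rule estimate, Eq.~(\ref{bode}) & 9.06 & 2.73 & 1.36\\
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the allowed miniband. Let a lossless array be perfectly
transparent at $x_{0}$, and let $\tau=d(\arg t)/dx$ be its group delay there.
Since $|t|$ has a maximum at $x_{0}$,
$t(x)=t(x_{0})[1+i\tau(x-x_{0})+O((x-x_{0})^{2})]$, and $r$ and $r'$ vanish
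at $x_{0}$. The map $z\mapsto x_{0}-1/z$ preserves the upper half-plane.
Therefore $S(x_{0}-1/z)/t(x_{0})$ has properties (i)--(iii), with $\tau$ in
place of $\Gamma$. Applying Eq.~(\ref{main1}) to it and changing variables,
we find that {\em every lossless array with $T(x_{0})=1$ satisfies}
\begin{equation}
\int_{R\geq\rho^{2}}\frac{dx}{(x-x_{0})^{2}}
\leq\frac{\pi\tau}{\mathrm{artanh}\,\rho}.
\label{main3}
\end{equation}

Consider $V$-type atoms with levels $\pm\Delta\omega_{j}$ and half-width
$\gamma_{j}$ on both transitions. Near $x=0$ we have
$f_{j}=-x/\delta_{j}+O(x^{3})$, where
$\delta_{j}=\Delta\omega_{j}^{2}/2\gamma_{j}$ is the Dicke width of atom $j$
alone. Hence $T(0)=1$ and $\tau=\sum_{j}1/\delta_{j}$. If the allowed
miniband is flanked by forbidden ones, with $R\geq\rho^{2}$ for
$a\leq|x|\leq b$, then Eq.~(\ref{main3}) gives
\begin{equation}
\frac1a-\frac1b\leq\frac{\pi}{2\,\mathrm{artanh}\,\rho}
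\sum_{j=1}^{N}\frac{1}{\delta_{j}}.
\label{dicke}
\end{equation}
This extends the single-atom Dicke scale of Ref.~\cite{ahumada} to any number
of unequal atoms at any positions.

{\em Equations~(\ref{main3}) and (\ref{dicke}) are sharp as well.} Start from
array B built on the bands $1/b<|x|<1/a$, with levels
$\pm\Delta\omega_{j}'$ and common half-width $\gamma'$. Define a new array by
\begin{equation}
\Delta\omega_{j}=1/\Delta\omega_{j}',\qquad
\gamma_{j}=\gamma'\Delta\omega_{j}^{2}.
\label{dual}
\end{equation}
Then $f_{j}(x)=f_{j}'(-1/x)$, where the prime labels the original array, and
so $R(x)=R'(-1/x)$. All the new atoms have the same Dicke width
$\delta=1/2\gamma'$, and $\tau=2N\gamma'=\Gamma'$. The sharpness of
Eq.~(\ref{main1}) for array B thus carries over. For $b\gg a$, the half-width
of the allowed miniband approaches
\begin{equation}
a\simeq\frac{2\,\mathrm{artanh}\,\rho}{\pi}\,\frac{\delta}{N}.
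\end{equation}
At fixed $\delta$, grading narrows the Dicke miniband by a factor of order
$N$ relative to identical atoms, and no arrangement can narrow it further.
The map (\ref{dual}) exchanges the superradiant scale $2\gamma_{j}$ with the
inverse subradiant scale $1/\delta_{j}$. The widest mirror and the narrowest
window are in this sense the same problem.

Arrays A and B require only a linear gradient of the level center or of the
splitting. Stark or Zeeman gradients, as proposed in Ref.~\cite{wang}, or
individually tuned superconducting atoms could provide it.

\section{Summary}

We have determined the largest bandwidth over which an atomic array of total
coupling $\Gamma$ can reflect a photon with probability at least $\rho^{2}$.
It is $\pi\Gamma/\mathrm{artanh}\,\rho$ for lossless atoms and
$2\pi\Gamma/\ln[1/(1-\rho)]$ when loss is allowed. An inversion of the
frequency axis turns the first result into the sharp limit on Dicke
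narrowing. Graded arrays of $V$-type atoms, solved here in closed form,
approach all three limits as $N$ grows. The bounds assume the wide-band
regime, and their sharp form in the presence of retardation remains open. For
a fixed number of lossless levels, the optimum is known to within the
interval (\ref{finite}).

\end{document}
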